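# Scale-free sparse regression with heavy-tailed covariates, and the computational price of confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loh (2018) showed how to estimate a $k$-sparse regression vector at rate $\sigma\sqrt{k\log p/n}$ without knowing the noise scale $\sigma$. We give a polynomial-time estimator that needs neither $\sigma$ nor $k$. The noise may have any distribution, the covariates need only two moments, and some observations may be corrupted by an adversary. With slightly more than two moments, the estimator attains the Gaussian minimax rate. With four moments, its squared error at confidence $1-e^{-t}$ is, up to logarithmic factors,
$$\sigma^2\Big(\frac{k+t}{n}+\frac{kt}{n^{3/2}}\Big).$$
The best previous polynomial-time bound for general $k$ was of order $kt/n$. Under the bipartite planted clique conjecture of Brennan and Bresler, we show that the term $kt/n^{3/2}$ is necessary for polynomial-time estimators, even without outliers.

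## 1. Introduction

### 1.1 The model

We observe $2n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, where
$$Y=\langle X,\beta^*\rangle+\epsilon,\qquad \|\beta^*\|_0\le k,\qquad \epsilon\text{ is independent of }X,$$
and $1\le k\le p$. An adversary who sees everything may replace up to $n_0$ observations. The case $n_0=0$ is the setting of Loh [12].

We assume nothing about the law of $\epsilon$. For some $q\in[2,4]$ and $\kappa\in(0,1]$, the covariates satisfy:

- **(A1)** $\mathbb E|X_j-\mathbb EX_j|^q\le1$ for every $j$.
- **(A2)** $\operatorname{Cov}(X)\preceq I$.
- **(A3)** $\mathbb E|\langle X-\mathbb EX,v\rangle|\ge\kappa\|v\|_2$ for every $v$.

The constants in (A1) and (A2) are a normalization. Condition (A3) is the usual small-ball condition [14], and $\kappa$ is unknown.

Let $\epsilon'$ be an independent copy of $\epsilon$. We measure the noise by
$$Q(\alpha)=\min\{s\ge0:\ \mathbb P(|\epsilon-\epsilon'|\le s)\ge\alpha\},\qquad \sigma=Q(1/2).$$
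The scale $\sigma$ is always finite, and $\sigma\le2\sqrt{\operatorname{Var}\epsilon}$ by Chebyshev's inequality. The symbols $\lesssim$ and $\gtrsim$ hide constants depending only on $\kappa$ and $q$.

### 1.2 Previous results

**Loh's theorem.** Loh [12, Theorems 1–3] applies Lepski's method to a weighted, penalized Huber estimator. For symmetric noise, and $2+\varepsilon$ moments of both noise and covariates, she obtains $\ell_2$ error of order $\sqrt{\operatorname{Var}(\epsilon)\,k\log p/n}$ and the corresponding $\ell_1$ bound.

The procedure needs $k$ and a lower bound on $\lambda_0=\lambda_{\min}(\mathbb E[w^3(X)XX^\top])$. Here $w\le1$ is a weight satisfying $\|w(x)x\|_2\le b'$. Two features of the 2018 version matter for comparison:

- Its proof requires $n\ge C(b'^2/\lambda_0)k\log p$. Taking a trace shows that $b'^2/\lambda_0\ge p$.
- Its Hoeffding step gives failure probability $p^{-c}$, rather than the stated $e^{-cn}$.

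**Later polynomial-time estimators.**

- For *sub-Gaussian* covariates, Minsker, Ndaoud and Wang [15] attain the optimal rate
$$\sqrt{(k\log(ep/k)+\log(1/\delta))/n}\tag{1}$$
times the noise level, with probability $1-\delta$. They adapt to both $k$ and the noise level.
- For covariates with bounded kurtosis, Sasai and Fujisawa [17] obtain error of order $(1+\mathbb E|\epsilon|)\sqrt{k\log(p/\delta)/n}$. They need the noise level and conditions on the size of $\beta^*$. They ask whether a tractable estimator can avoid the product $k\log(1/\delta)$. They also ask for an estimator whose guarantee does not depend on $\|\beta^*\|$ and which is exact when the noise vanishes.
- Robust gradient methods [10, 22] split the sample and take a sparsity level as input. The most recent, by Zhou, Zhang, Zhang and Wang [22], needs more than two moments of the covariates and more than one moment of the noise. Its effective sample size is $n/\log k$.
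- With an $\varepsilon$-fraction of outliers, Liu and Novikov [11] obtain error $O(\sigma\sqrt\varepsilon)$ from $n\gtrsim k^2\log p/\varepsilon$ samples, with no dependence on $\|\beta^*\|$. They assume coordinatewise fourth moments and more than two moments in every direction. Their algorithm is given $k$ and the noise scale.

**Without computational constraints.** Depersin [8] attains (1) under finite noise variance, two moments of the covariates and a small-ball condition. His estimator searches over all sparse directions.

### 1.3 What is new

Theorem 1 has the following consequences, proved in Section 2.2. Items 1 and 2 are stated for $n_0=0$. The estimator never uses $k$, $\kappa$, or any information about the noise.

1. **Two moments suffice.** If $n\gtrsim k\log(ep/\delta)$, then
$$\|\hat\beta-\beta^*\|_2\lesssim\sigma\sqrt{\frac{k\log(ep/\delta)}n},\qquad \|\hat\beta-\beta^*\|_1\lesssim\sigma k\sqrt{\frac{\log(ep/\delta)}n}.$$
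These are Loh's bounds with dimension-free constants, for arbitrary noise and unknown sparsity. This answers the second question of [17].

2. **The exact minimax rate.** For any $q>2$ and $n\gtrsim k\log(ep/k)+\log(1/\delta)$, the error is $O(\sigma)$ times (1) under either of two conditions:
$$\log(1/\delta)\lesssim\log(ep/k)\qquad\text{or}\qquad\min\{k,\log(18/\delta)\}\le n^{1-2/q}/\log(ep).$$

3. **A smaller price for confidence and outliers.** For $q=4$ and $m=n_0+\log(18/\delta)$,
$$\|\hat\beta-\beta^*\|_2^2\lesssim\sigma^2\Big(\frac{k\log(ep)+m}{n}+\frac{km\sqrt{\log(ep)}}{n^{3/2}}\Big),\tag{2}$$
provided the bracket is below a small constant. The product term of [17] shrinks by a factor $\sqrt{n/\log p}$. For a small outlier fraction $\varepsilon$, error $O(\sigma\sqrt\varepsilon)$ needs only $n\gtrsim k^2\log p+(k\log p+\log(1/\delta))/\varepsilon$.

Theorem 2 gives a matching lower bound.

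4. **The last term of (2) is necessary**, up to logarithms, for polynomial-time estimators. This is conditional on a conjecture of Brennan and Bresler [5]. It holds without outliers and for any fixed number of moments.

Under that conjecture, items 3 and 4 answer the first question of [17]. With four moments, the rate (1) is attainable in polynomial time exactly when $\min\{k,\log(1/\delta)\}\le\sqrt n$, up to logarithmic factors and in the regime of Theorem 2.

## 2. The estimator and the theorems

### 2.1 The estimator

Put $\ell=\log(ep)$, and assume $\ell\le n$. Fix $\delta\in(0,1)$ and a clipping level $T\in[1,\sqrt{n/\ell}]$. Section 2.2 gives two choices of $T$ that depend only on $n,p,q$. Define
$$t=\log(18/\delta),\qquad m=n_0+t,\qquad \gamma=\frac{T^2\ell}{n}+T^{2-q}.$$
Let $v^{\downarrow}_1\ge\dots\ge v^{\downarrow}_p$ be the sorted absolute values of the entries of $v$. Set
$$\|v\|_*=\sum_{j=1}^p\lambda_jv_j^{\downarrow},\qquad \lambda_j=\sqrt{\frac{\log(ep/j)}n}+T^{-q/2}+\sqrt{\frac{\gamma m}n}.$$

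**Step 1: difference and clip.** From the observed data $(\tilde X_i,\tilde Y_i)_{i\le 2n}$, form
$$\tilde x_i=\tfrac12(\tilde X_{2i}-\tilde X_{2i-1}),\qquad \tilde y_i=\tfrac12(\tilde Y_{2i}-\tilde Y_{2i-1}),\qquad i\le n.$$
Let $\tilde z_i$ be $\tilde x_i$ with each entry clipped to $[-T,T]$.

**Step 2: weight the rows.** Maximize $\sum_iw_i$ over $w\in[0,1]^n$ and symmetric matrices $U$, subject to
$$\frac1n\sum_iw_i\tilde z_i\tilde z_i^\top\preceq2I+U,\qquad \|U\|_{\max}\le28\gamma.\tag{3}$$
Any feasible $w$ whose value is within $1$ of the optimum will do.

**Step 3: fit.** With $A=2200$, let
$$\hat\beta\in\arg\min_\beta\ \frac1n\sum_iw_i|\tilde y_i-\langle\tilde z_i,\beta\rangle|+A\|\beta\|_*.$$

Step 2 is a semidefinite program and Step 3 is a linear program, both of polynomial size. We have not optimized the constants.

The ingredients have precedents. Entrywise clipping comes from [9]. Filtering covariates before minimizing a Lipschitz loss comes from [16], and sparse semidefinite filters appear in [2, 11, 17]. Differencing is familiar from rank regression [21]. The penalty is of Slope type [3].

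### 2.2 The upper bound

**Theorem 1.** *Assume (A1)–(A3). Let $C_0=40A$ and*
$$\rho^2=\frac{k\log(ep/k)}n+\frac{k}{T^q}+\frac{(1+k\gamma)m}n.$$
*If $\rho\le\kappa^2/(2C_0)$, then with probability at least $1-\delta$,*
$$\|\hat\beta-\beta^*\|_2\le r_0:=\frac4\kappa\,Q\Big(\frac{C_0\rho}\kappa\Big),\qquad \|\hat\beta-\beta^*\|_*\le5\rho r_0.$$
*Moreover, $r_0\le40C_0\,\sigma\rho/\kappa^2$.*

The quantile bound can be much smaller than $\sigma\rho$. For example, recovery is exact whenever $\mathbb P(\epsilon=\epsilon')\ge C_0\rho/\kappa$.

**Proof of items 1 and 3.** Take $T=(n/\ell)^{1/q}$. Then $\gamma=2(\ell/n)^{1-2/q}$ and
$$\rho^2\le\frac{2k\ell+m}n+\frac{2km}{n}\Big(\frac\ell n\Big)^{1-2/q}.$$
For $q=4$ this gives (2). For $q=2$ it gives the $\ell_2$ bound in item 1. In that case $\rho\lesssim\sqrt k\lambda_p$, and the $\ell_1$ bound follows from $\lambda_p\|v\|_1\le\|v\|_*$. ∎

**Proof of item 2.** Take $T=\min\{n^{1/q},\sqrt{n/\ell}\}$, so that $nT^{-q}=\max\{1,n(\ell/n)^{q/2}\}\le\ell$.

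If $p\ge n^2$, then $\ell\le2\log(ep/k)$, because $k\le n$. If $p<n^2$, then $n(\ell/n)^{q/2}\lesssim1$, because $q>2$. In both cases $nT^{-q}\lesssim\log(ep/k)$.

Also $\gamma\le2T^2\ell/n\le2\min\{1,\ell n^{2/q-1}\}$. Either condition in item 2 therefore gives $k\gamma t\lesssim k\log(ep/k)+t$. ∎

### 2.3 The lower bound

Consider a $0/1$ matrix with $p$ columns and $K$ blocks of $b$ rows. Under $H_0$, its entries are independent fair bits. Under $H_1$, one row is chosen uniformly from each block, and the entries of these rows in an unknown set $S$ of $k$ columns are set to $1$.

**Hypothesis BPC.** *Suppose that $p$ and $Kb$ are polynomially related, $K=o(\sqrt{Kb})$ and $k=o(\sqrt p)$. Then no randomized polynomial-time test has both error probabilities tending to zero, uniformly in $S$.*

This is implied by the $k$-partite bipartite planted clique conjecture of [5], in which $S$ is random. We do not know whether it follows from the ordinary planted clique conjecture. As usual in such reductions, we allow exact real arithmetic and Gaussian sampling.

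Let $\mathcal M(q,\kappa,k)$ be the class of uncorrupted models with $\|\beta^*\|_0\le k$ in which $X$ and $\epsilon$ are independent and symmetric, $\operatorname{Var}\epsilon\le2$, and
$$\mathbb E|\langle X,v\rangle|^q\le1,\qquad \mathbb E|\langle X,v\rangle|\ge\kappa\qquad\text{for all unit }v.$$

**Theorem 2.** *Assume Hypothesis BPC, and fix any $q\ge4$. There is $\kappa_q>0$ with the following property. Let the sample size $N$ tend to infinity, with $p$ polynomially related to $N$, $k=o(\sqrt p)$, and $\sqrt N\log^3N\le t\le N$. Then no randomized polynomial-time estimator satisfies*
$$\mathbb P\Big(\|\hat\beta-\beta^*\|_2^2\le\min\Big\{1,\frac{kt}{N^{3/2}\log^6N}\Big\}\Big)\ge1-e^{-t}\tag{4}$$
*for every model in $\mathcal M(q,\kappa_q,k)$.*

For smaller $t$, the term $kt/N^{3/2}$ is within logarithms of $k/N$, which is necessary even for Gaussian data.

As an example, take $p=N^2$ and $k=t=N^{0.7}$. Up to logarithms, the optimal squared error is $N^{-0.3}$ by [8]. Under Hypothesis BPC, the optimal polynomial-time squared error is $N^{-0.1}$.

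## 3. Preliminaries

### 3.1 Standard tools

Throughout, $s_1,\dots,s_n$ are independent random signs. We use the bounded differences inequality and the following four results.

**Symmetrization and contraction** [4, Chapter 11]. For independent random functions $f_i$,
$$\mathbb E\sup_v\sum_i\big(f_i(v)-\mathbb Ef_i(v)\big)\le2\,\mathbb E\sup_v\sum_is_if_i(v).$$
For fixed vectors $z_i$ and $1$-Lipschitz functions $\psi_i$,
$$\mathbb E_s\sup_v\sum_is_i\psi_i(\langle z_i,v\rangle)\le\mathbb E_s\sup_v\sum_is_i\langle z_i,v\rangle.$$

**Bernstein's inequality** [4, Chapter 2]. Let $W$ be a sum of independent centered variables, each bounded in absolute value by $b$, with total variance at most $\nu$. Then $\mathbb P(|W|>\sqrt{2\nu a}+ba/3)\le2e^{-a}$. The maximum of $M$ such sums has mean at most $\sqrt{2\nu\log M}+(b/3)\log M$.

**Functional Hoeffding inequality** [20, Theorem 3.26]. Let $Z=\sup_v\frac1n\sum_if_i(v)$, where the $f_i$ are independent and $f_i(v)$ lies in a fixed interval of length $c_i(v)$. With $L^2=\sup_v\frac1n\sum_ic_i(v)^2$,
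$$\mathbb P\big(Z>\mathbb EZ+2L\sqrt{t/n}\big)\le e^{-t}.$$

**Talagrand's two-point inequality** [18, Theorem 3.1.1]. Let $\mathcal A$ be an event in a product of $n$ probability spaces, and put
$$d(x)=\min_{x',x''\in\mathcal A}\#\{i:\ x_i\notin\{x_i',x_i''\}\}.$$
Then $\mathbb P(d\ge a)\le2^{-a}\,\mathbb P(\mathcal A)^{-2}$, in outer probability if necessary.

### 3.2 Differenced noise has mass near zero at every scale

The next lemma is the reason no scale has to be calibrated. It is a crude form of an inequality of Alon and Yuster [1].

**Lemma 1.** *For $0<\alpha\le1/2$, we have $Q(\alpha)\le10\alpha\sigma$.*

*Proof.* By monotonicity we may assume $\sigma>0$ and $a:=10\alpha\sigma<\sigma$. Let $\pi_i=\mathbb P(\epsilon\in[ia,(i+1)a))$. By Cauchy–Schwarz,
$$\frac12\le\mathbb P(|\epsilon-\epsilon'|\le\sigma)\le\sum_{|d|\le\lceil\sigma/a\rceil}\sum_i\pi_i\pi_{i+d}\le\frac{5\sigma}a\sum_i\pi_i^2\le\frac{5\sigma}a\,\mathbb P(|\epsilon-\epsilon'|\le a).$$
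Hence $\mathbb P(|\epsilon-\epsilon'|\le a)\ge\alpha$. ∎

Since $C_0\rho/\kappa\le1/2$, this proves the last assertion of Theorem 1.

Put $\xi=(\epsilon-\epsilon')/2$ and $h(a)=\mathbb E(|\xi-a|-|\xi|)$. By symmetry of $\xi$, we have $h(a)=\mathbb E(|a|-|\xi|)_+$. So $h$ is even, convex, nonnegative and nondecreasing in $|a|$. Also $h(0)=0$, and
$$h(a)\ge\frac a2\,\mathbb P(|\epsilon-\epsilon'|\le a)\qquad(a\ge0).\tag{5}$$

## 4. Proof of Theorem 1

The proof compares the objective in Step 3 with an ideal objective on a good set of rows $G$. The set $G$ depends only on the uncorrupted covariates. Talagrand's inequality produces it from bounds that need to hold only with constant probability. For a related use of isoperimetry in robust estimation, see [7].

Let $x_i,y_i,z_i$ be the quantities of Step 1 computed from the uncorrupted sample. Then $y_i=\langle x_i,\beta^*\rangle+\xi_i$. The $\xi_i$ are independent copies of $\xi$, independent of the $x_i$. Write $(x,z)$ for a generic copy of $(x_i,z_i)$.

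By (A1)–(A3) and Jensen's inequality,
$$\mathbb Exx^\top\preceq I/2,\qquad \mathbb E|x_j|^q\le1,\qquad \mathbb E|\langle x,v\rangle|\ge\kappa\|v\|_2/2.$$
Consequently
$$\mathbb P(z_j\ne x_j)\le T^{-q},\qquad \mathbb E|x_j-z_j|\le T^{1-q},\qquad \mathbb E(x_j-z_j)^2\le T^{2-q},\qquad \mathbb Ez_j^4\le T^{4-q}.\tag{6}$$
Since $T^{1-q}\le T^{-q/2}\le\lambda_p$, we also have
$$\mathbb E|\langle x-z,v\rangle|\le\|v\|_*.\tag{7}$$

Fix a set $S$ of size $k$ containing the support of $\beta^*$. Let $\chi_i$ be the indicator that $z_i$ and $x_i$ differ in some coordinate of $S$. Then $\mathbb E\chi_i\le kT^{-q}\le\rho^2$.

### 4.1 Three lemmas on the design

**Lemma 2.** $\displaystyle\mathbb E\sup_{\|v\|_*\le1}\frac1n\sum_is_i\langle z_i,v\rangle\le8.$

*Proof.* Let $g=n^{-1/2}\sum_is_iz_i$ and $\ell_j=\log(ep/j)$. The supremum is at most $M=\max_jg^{\downarrow}_j/\sqrt{\ell_j}$.

Bernstein's inequality applies to each coordinate of $g$, with $\nu=1$ and $b=\ell^{-1/2}$. As $\ell_j\le\ell$, for $u\ge2$ each coordinate exceeds $2u\sqrt{\ell_j}$ in absolute value with probability at most $2e^{-u\ell_j}$. Markov's inequality for the number of such coordinates gives
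$$\mathbb P\big(g_j^{\downarrow}>2u\sqrt{\ell_j}\big)\le\frac{2p}je^{-u\ell_j}\le2e^{-u}\frac jp.$$
The sum of these bounds over the powers of two $j\le p$ is at most $4e^{-u}$.

For any $j$ there is a power of two $j'\in(j/2,j]$. It satisfies $g^{\downarrow}_j\le g^{\downarrow}_{j'}$ and $\ell_{j'}\le2\ell_j$. Thus $\mathbb P(M>3u)\le4e^{-u}$ for $u\ge2$, and $\mathbb EM\le3(2+4e^{-2})<8$. ∎

Let $\psi(x,\cdot)$ be $1$-Lipschitz and vanish at zero, for each $x$. Symmetrization, contraction and Lemma 2 give, for either sign,
$$\mathbb E\sup_{\|v\|_*\le R}\pm\Big(\frac1n\sum_i\psi(x_i,\langle z_i,v\rangle)-\mathbb E\psi(x,\langle z,v\rangle)\Big)\le16R.\tag{8}$$

**Lemma 3.** *With probability at least $1-16e^{-t}$, there is a set $G\subseteq[n]$, determined by $x_1,\dots,x_n$, with $|G^c|\le2t$ and the following properties.*

*(a) $\frac1n\sum_{i\in G}z_iz_i^\top\preceq2I+U$ for some symmetric $U$ with $\|U\|_{\max}\le28\gamma$.*

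*(b) $\mathbb E_s\sup_{\|v\|_*\le1}\frac1n\sum_{i\in G}s_i\langle z_i,v\rangle\le64$.*

*(c) $\frac1n\sum_{i\in G}\chi_i|\langle z_i,v\rangle|\le2\rho\|v\|_2+130\|v\|_*$ for all $v$.*

*Proof.* We first show that each property holds for the whole sample, with its constants halved, with probability at least $3/4$.

For (a), let $e=x-z$. Then
$$\mathbb Ezz^\top\preceq2\mathbb Exx^\top+2\mathbb Eee^\top\preceq I+2\mathbb Eee^\top,$$
and $\|2\mathbb Eee^\top\|_{\max}\le2\gamma$ by (6). The maximal form of Bernstein's inequality, together with $\log(2p^2)\le2\ell$, gives
$$\mathbb E\Big\|\frac1n\sum_iz_iz_i^\top-\mathbb Ezz^\top\Big\|_{\max}\le2\sqrt{\frac{T^{4-q}\ell}n}+\frac{4T^2\ell}{3n}\le3\gamma.$$
The last step uses that the square root is the geometric mean of the two terms of $\gamma$. By Markov's inequality, with probability at least $3/4$ we have $\frac1n\sum_iz_iz_i^\top\preceq I+U$ with $\|U\|_{\max}\le14\gamma$.

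For (b), Lemma 2 and Markov's inequality give the bound $32$ with probability at least $3/4$.

For (c), Cauchy–Schwarz and (7) give $\mathbb E\chi_i|\langle z_i,v\rangle|\le\rho\|v\|_2+\|v\|_*$. By (8), the supremum of the centered empirical average over $\|v\|_*\le1$ has mean at most $16$. It is nonnegative, so it is at most $64$ with probability at least $3/4$. Homogeneity then gives the bound $\rho\|v\|_2+65\|v\|_*$ for all $v$.

Let $\mathcal A$ be the set of samples that satisfy all three halved bounds. Then $\mathbb P(\mathcal A)\ge1/4$. By Talagrand's inequality, with probability at least $1-16\cdot2^{-2t}\ge1-16e^{-t}$, there are disjoint sets $G',G''$ covering all but $2t$ indices, such that our sample agrees on each of them with some sample in $\mathcal A$.

Each left-hand side in (a)–(c) is subadditive and monotone in the index set. For (b), monotonicity follows from Jensen's inequality. Hence $G'\cup G''$ has the stated properties. Let $G$ be the first set with these properties in a fixed ordering of the subsets of $[n]$. ∎

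**Lemma 4.** *With probability at least $1-e^{-t}$, the following holds for every $G\subseteq[n]$ with $|G^c|\le2t$ and every $v$ with $\|v\|_*\le5\rho\|v\|_2$:*
$$\frac1n\sum_{i\in G}|\langle z_i,v\rangle|\ge\frac\kappa4\|v\|_2.$$

*Proof.* By homogeneity, take $\|v\|_2=1$. Let $\phi(a)=\min\{|a|,1/\kappa\}$. Since $\phi(a)\ge|a|-\kappa a^2/4$, we have $\mathbb E\phi(\langle x,v\rangle)\ge3\kappa/8$. By (7), $\mathbb E\phi(\langle z,v\rangle)\ge3\kappa/8-5\rho$.

By (8) and bounded differences, with probability at least $1-e^{-t}$, all such $v$ satisfy
$$\frac1n\sum_{i=1}^n\phi(\langle z_i,v\rangle)\ge\frac{3\kappa}8-85\rho-\frac1\kappa\sqrt{\frac t{2n}}.$$
Deleting at most $2t$ terms costs at most $2t/(\kappa n)$. Since $t/n\le\rho^2\le1$, the total loss from $3\kappa/8$ is at most $88\rho/\kappa\le\kappa/8$. ∎

### 4.2 A lower bound on the loss

Work on the events of Lemmas 3 and 4. Fix a deterministic $r>0$ with $r\ge r_0$. Define
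$$V=\{v:\ \|v\|_2\le r,\ \|v\|_*\le5\rho r\},\qquad D^2=\sup_{v\in V}\big(2\|v\|_2^2+28\gamma\|v\|_1^2\big).$$
For $v\in V$, constraint (3) and Lemma 3(a) give
$$\frac1n\sum_iw_i\langle\tilde z_i,v\rangle^2\le D^2,\qquad \frac1n\sum_{i\in G}\langle z_i,v\rangle^2\le D^2.\tag{9}$$
Since $m/n\le\rho^2$ and $\sqrt{\gamma m/n}\,\|v\|_1\le\|v\|_*$,
$$D\sqrt{m/n}\le\sqrt{2+28\cdot25}\;\rho r\le27\rho r.\tag{10}$$

Put
$$d_i(v)=|y_i-\langle z_i,\beta^*+v\rangle|-|y_i-\langle z_i,\beta^*\rangle|,$$
and define $\tilde d_i(v)$ in the same way from $(\tilde y_i,\tilde z_i)$. We compare three functions on $V$:
$$F(v)=\frac1n\sum_iw_i\tilde d_i(v),\qquad F_1(v)=\frac1n\sum_{i\in G}d_i(v),\qquad F_2(v)=\frac1n\sum_{i\in G}\big(|\xi_i-\langle z_i,v\rangle|-|\xi_i|\big).$$

**Weights and outliers.** Let $G_0$ be the set of indices in $G$ whose pair of observations is uncorrupted. Then $|G_0^c|\le2t+n_0$. By Lemma 3(a), the indicator of $G_0$ is feasible in (3). Hence $\sum_i(1-w_i)\le2t+n_0+1$.

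For $i\in G$, put $a_i=1-w_i\mathbf 1\{i\in G_0\}\in[0,1]$. Then $\sum_{i\in G}a_i\le2t+2n_0+1\le3m$, and
$$F(v)-F_1(v)=\frac1n\sum_{i\notin G_0}w_i\tilde d_i(v)-\frac1n\sum_{i\in G}a_id_i(v).$$
We have $|\tilde d_i(v)|\le|\langle\tilde z_i,v\rangle|$ and $|d_i(v)|\le|\langle z_i,v\rangle|$. Cauchy–Schwarz, (9) and (10) give
$$|F(v)-F_1(v)|\le2D\sqrt{3m/n}\le94\rho r.\tag{11}$$
This step is deterministic, so the weights may depend on the noise through the adversary.

**Clipping.** If $\chi_i=0$, then $y_i-\langle z_i,\beta^*\rangle=\xi_i$. So Lemma 3(c) gives
$$|F_1(v)-F_2(v)|\le\frac2n\sum_{i\in G}\chi_i|\langle z_i,v\rangle|\le1304\rho r.\tag{12}$$
The size of $\beta^*$ plays no role here.

**Noise.** Condition on $x_1,\dots,x_n$. This fixes $G$ and leaves the $\xi_i$ independent, with their original law. The conditional mean of $F_2(v)$ is
$$\bar F(v)=\frac1n\sum_{i\in G}h(\langle z_i,v\rangle).$$
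Let $Z=\sup_{v\in V}(\bar F(v)-F_2(v))$. Symmetrization, contraction and Lemma 3(b) give $\mathbb E_\xi Z\le2\cdot64\cdot5\rho r=640\rho r$.

The $i$-th summand lies in an interval of length $2|\langle z_i,v\rangle|$. By (9), the functional Hoeffding inequality applies with $L\le2D$. With conditional probability at least $1-e^{-t}$,
$$Z\le640\rho r+4D\sqrt{t/n}\le748\rho r.\tag{13}$$

Combining (11)–(13), with total probability at least $1-18e^{-t}=1-\delta$,
$$F(v)\ge\bar F(v)-2146\rho r>\bar F(v)-A\rho r\qquad\text{for all }v\in V.\tag{14}$$

### 4.3 The penalty

We use a standard inequality for sorted norms [3]. Let $\Lambda=(\sum_{j\le k}\lambda_j^2)^{1/2}$. Since $\sum_{j\le k}\log(ep/j)\le2k\log(ep/k)$, the triangle and Cauchy–Schwarz inequalities give $\Lambda\le2\rho$.

The norm satisfies $\|\beta\|_*=\max_\pi\sum_j\lambda_j|\beta_{\pi(j)}|$, where $\pi$ ranges over permutations. Choose $\pi$ to list $S$ first, in decreasing order of $|\beta^*_j|$, and then $S^c$, in decreasing order of $|v_j|$. For $j>k$ we have $|v_{\pi(j)}|\ge v_j^{\downarrow}$. Therefore
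$$\|\beta^*+v\|_*-\|\beta^*\|_*\ge-\Lambda\|v\|_2+\sum_{j>k}\lambda_jv_j^{\downarrow}\ge\|v\|_*-4\rho\|v\|_2.\tag{15}$$

### 4.4 Conclusion

Let
$$\Phi(v)=F(v)+A\big(\|\beta^*+v\|_*-\|\beta^*\|_*\big).$$
This function is convex, $\Phi(0)=0$, and $\Phi(\hat\beta-\beta^*)\le0$. We show that $\Phi>0$ on the boundary of $V$. There are two cases.

*Case 1: $\|v\|_*=5\rho r$.* Since $\bar F\ge0$, (14) and (15) give
$$\Phi(v)>-A\rho r+A(5\rho r-4\rho r)=0.$$

*Case 2: $\|v\|_2=r$.* By Jensen's inequality, Lemma 4, (5) and $r\ge r_0$,
$$\bar F(v)\ge h\Big(\frac{\kappa r}4\Big)\ge\frac{\kappa r}8\,\mathbb P\Big(|\epsilon-\epsilon'|\le\frac{\kappa r}4\Big)\ge\frac{\kappa r}8\cdot\frac{40A\rho}\kappa=5A\rho r.$$
Then (14) and (15) give $\Phi(v)>5A\rho r-A\rho r-4A\rho r=0$.

By convexity, $\hat\beta-\beta^*\in V$. If $r_0>0$, take $r=r_0$. If $r_0=0$, the events $\{\|\hat\beta-\beta^*\|_2\le r\}$ each have probability at least $1-\delta$, and they decrease to $\{\hat\beta=\beta^*\}$ as $r\downarrow0$. This proves Theorem 1. ∎

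**Remark.** Condition (A3) was used only on the cone $\|v\|_*\le5\rho\|v\|_2$.

For $q=2$, condition (A2) can also be dropped. Replace $\|v\|_2$ by $\max\{\|v\|_2,(v^\top\operatorname{Cov}(X)v)^{1/2}\}$ in (A3), in the conclusion, and throughout the proof. The only further change is in Lemma 3(a), where one uses $\|\mathbb Ezz^\top\|_{\max}\le1\le\gamma$ directly.

## 5. Proof of Theorem 2

We first reduce the planted biclique problem to testing a mixture of two regressions. This step adapts the Gaussianization of [6, 13] and the rotation technique of [5].

We then construct a genuine heavy-tailed regression model that dominates the typical samples of this mixture, up to a factor $2e^{t/2}$. An estimator with failure probability $e^{-t}$ must therefore succeed on the mixture too.

Throughout, $N$ is large. Let $r^2$ be the minimum in (4), and put
$$\tau=r/2,\qquad \eta=\frac t{4(2q+1)N\log N}.$$
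Then $\tau\le1/2$ and $(\log N)/\sqrt N\le\eta\le1/2$.

Let $B$ equal $1$ with probability $1-\eta$, and $1-1/\eta$ with probability $\eta$. Thus
$$\mathbb EB=0,\qquad \mathbb EB^2\le1/\eta,\qquad |B|\le1/\eta.$$
For $u\in\mathbb R^p$, let $M_u$ be the law of $(X,Y)$, where
$$X=g+\tau BYu,$$
and $g\sim\mathcal N(0,I_p)$, $Y\sim\mathcal N(0,1)$ and $B$ are independent. We take $u=0$ under $H_0$ and $u=\mathbf 1_S/\sqrt k$ under $H_1$.

### Step 1: from a planted biclique to $M_u$

Take $K=\lceil\sqrt N/\log N\rceil$ and $b=\lceil N/K\rceil$. Then $N\le Kb\le2N$ and $\sqrt N\le b\le2\sqrt N\log N$, and Hypothesis BPC applies.

**Gaussianization.** Put $\mu=(16\log(Np))^{-1/2}$, and let $\varphi_a$ be the density of $\mathcal N(a,1)$. The inequality $\varphi_\mu(x)>2\varphi_0(x)$ forces $x-\mu>1/(2\mu)$. Hence
$$\Delta:=\int(\varphi_\mu-2\varphi_0)_+\le e^{-1/(8\mu^2)}=(Np)^{-2}.$$

Replace each entry $1$ of the input by a draw from $\varphi_\mu$. Replace each entry $0$ by a draw from the density $(2\varphi_0-\varphi_\mu)_+/(1+\Delta)$, using rejection sampling. A fair bit is mapped to a density that is at least $\varphi_0/(1+\Delta)$. This density is within $\Delta$ of $\varphi_0$ in total variation.

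Up to a total variation error $o(1)$, we therefore obtain $K$ independent $b\times p$ blocks of the form
$$W=\Gamma+\mu\sqrt k\,e_Ju^\top.$$
Here $\Gamma$ has independent standard Gaussian entries and $J$ is uniform on $[b]$.

**Rotation.** For each block, independently draw standard Gaussians $Y_1,\dots,Y_b$ and a $b\times b$ matrix $\mathbf B$ of independent copies of $B$. Set
$$H_{ij}=\frac\tau{\mu\sqrt k}\,Y_i\mathbf B_{ij}.$$
The matrix Bernstein inequality [19, Theorem 1.6] gives
$$\mathbb P(\|\mathbf B\|_{\rm op}\ge a)\le2b\exp\Big(-\frac{a^2/2}{b/\eta+a/(3\eta)}\Big).$$
Since $\eta b\ge\log N$, with probability $1-o(1)$ all blocks satisfy $\|\mathbf B\|_{\rm op}^2=O(b\log N/\eta)$ and $\max_iY_i^2\le4\log N$. On this event,
$$\|H\|_{\rm op}^2=O\Big(\frac{\tau^2b\log^3N}{k\eta}\Big)=O\Big(\frac{\tau^2N^{3/2}\log^5N}{kt}\Big)=O\Big(\frac1{\log N}\Big).$$

If some block has $\|H\|_{\rm op}>1$, output anything. Otherwise, for each block draw a fresh standard Gaussian matrix $\Gamma'$ and form
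$$HW+(I-HH^\top)^{1/2}\Gamma'=\tau\,(Y_i\mathbf B_{iJ})_{i\le b}\,u^\top+\big[H\Gamma+(I-HH^\top)^{1/2}\Gamma'\big].$$
Conditionally on $(Y,\mathbf B,J)$, the bracket has independent standard Gaussian entries. Also, $J$ is independent of $(Y,\mathbf B)$.

Pair row $i$ with $Y_i$, and keep $N$ of the resulting $Kb$ pairs. Their joint law is within $o(1)$ of $M_u^{\otimes N}$ in total variation, uniformly in $S$.

### Step 2: a heavy-tailed model that dominates $M_u$

Let $u=\mathbf 1_S/\sqrt k$. Write $M_u=(1-\eta)P_1+\eta P_2$, according to the value of $B$. Put
$$\beta=\frac{\tau}{1+\tau^2}\,u,\qquad \epsilon=Y-\langle X,\beta\rangle.$$

Under $P_1$, the variables $X\sim\mathcal N(0,I+\tau^2uu^\top)$ and $\epsilon\sim\mathcal N(0,1/(1+\tau^2))$ are jointly Gaussian and uncorrelated. Hence they are independent.

Under $P_2$, we have $\langle X,u\rangle=\langle g,u\rangle-aY$, where $a=\tau(1/\eta-1)\le\sqrt N/\log N$. The pair $(\langle X,u\rangle,\epsilon)$ is the image of the standard Gaussian pair $(\langle g,u\rangle,Y)$ under two shears. Its covariance matrix therefore has determinant $1$, and its trace is $O(1+a^2)$, which is at most $N$.

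It follows that the density of this pair is at most $N$ times the density of $\mathcal N(0,NI_2)$. The component of $X$ orthogonal to $u$ is standard Gaussian and independent of the pair.

Let $\zeta=N^{-q}$. Let $P$ be the regression model $Y=\langle X,\beta\rangle+\epsilon$ in which $X$ and $\epsilon$ are independent and
$$X\sim(1-\zeta)\,\mathcal N(0,I+\tau^2uu^\top)+\zeta\,\mathcal N\big(0,I+(N-1)uu^\top\big),$$
$$\epsilon\sim(1-\zeta)\,\mathcal N\big(0,1/(1+\tau^2)\big)+\zeta\,\mathcal N(0,N).$$
The preceding observations give, as inequalities between measures,
$$P_1\le(1-\zeta)^{-2}P,\qquad P_2\le N\zeta^{-2}P=N^{2q+1}P.$$

By Chernoff's bound, at most $2\eta N$ of $N$ draws from $M_u$ come from $P_2$, except with probability $e^{-\eta N/3}$. Condition on the set of those draws. For every event $E$,
$$M_u^{\otimes N}(E)\le e^{-\eta N/3}+(1-\zeta)^{-2N}N^{2(2q+1)\eta N}P^{\otimes N}(E)\le o(1)+2e^{t/2}P^{\otimes N}(E).\tag{16}$$
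The same bound holds if $E$ also depends on independent internal randomness.

### Step 3: the test

Under both $P$ and $M_0$, the covariates and noise are independent and symmetric, and the noise variance is at most $2$. For unit $v$, we have $\mathbb E|\langle X,v\rangle|\ge\sqrt{2/\pi}$. Also $\mathbb E|\langle X,v\rangle|^q$ is bounded by a constant depending only on $q$, because $\zeta N^{q/2}\le1$.

Multiply the covariates by a sufficiently small constant $c_q\le1/6$. Both models then lie in $\mathcal M(q,\kappa_q,k)$, with $\kappa_q=c_q\sqrt{2/\pi}$. The regression vector is $0$ under $M_0$. Under $P$ it is $\beta/c_q$, whose norm is at least $6(r/2)/(5/4)>2r$.

Suppose a polynomial-time estimator satisfies (4). Run it on the rescaled output of Step 1, and reject $H_0$ when $\|\hat\beta\|_2>r$.

Under $M_0^{\otimes N}$, this test errs with probability at most $e^{-t}$. Under $P^{\otimes N}$, the event $\|\hat\beta\|_2\le r$ has probability at most $e^{-t}$. By (16), that event has probability at most $o(1)+2e^{-t/2}$ under $M_u^{\otimes N}$.

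By Step 1, both error probabilities for the planted biclique problem tend to zero, uniformly in $S$. This contradicts Hypothesis BPC. ∎

## 6. Scope

Theorem 1 is unconditional, while Theorem 2 depends on Hypothesis BPC. For $2\le q<4$, we do not know whether our dependence on $\delta$ is optimal among polynomial-time estimators.

The estimator uses $\delta$, the bound $n_0$, and the normalization in (A1)–(A2). Like Loh, we assume that the noise is identically distributed and independent of the covariates. Some of the cited works allow other noise models, and our comparisons with them refer to the present model. We do not address the one-step inference results of [12].

## References

1. N. Alon and R. Yuster. The 123 theorem and its extensions. *J. Combin. Theory Ser. A* 72 (1995).
2. S. Balakrishnan, S. Du, J. Li and A. Singh. Computationally efficient robust sparse estimation in high dimensions. *COLT* 2017.
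3. P. Bellec, G. Lecué and A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46 (2018). Slope is due to M. Bogdan, E. van den Berg, C. Sabatti, W. Su and E. Candès, *Ann. Appl. Stat.* 9 (2015).
4. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
5. M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. *COLT* 2020; arXiv:2005.08099.
6. M. Brennan, G. Bresler and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. *COLT* 2018.
7. Y. Cherapanamjeri and D. Lee. Heavy-tailed contamination is easier than adversarial contamination. arXiv:2411.15306.
8. J. Depersin. Robust subgaussian estimation with VC-dimension. arXiv:2004.11734.
9. J. Fan, W. Wang and Z. Zhu. A shrinkage principle for heavy-tailed data: high-dimensional robust low-rank matrix recovery. arXiv:1603.08315.
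10. L. Liu, T. Li and C. Caramanis. High dimensional robust M-estimation: arbitrary corruption and heavy tails. arXiv:1901.08237.
11. C.-H. Liu and G. Novikov. Robust sparse regression with non-isotropic designs. arXiv:2410.23937.
12. P.-L. Loh. Scale calibration for high-dimensional robust regression. arXiv:1811.02096 (2018); revised version in *Electron. J. Statist.* 15 (2021).
13. Z. Ma and Y. Wu. Computational barriers in minimax submatrix detection. *Ann. Statist.* 43 (2015).
14. S. Mendelson. Learning without concentration. *J. ACM* 62 (2015).
15. S. Minsker, M. Ndaoud and L. Wang. Robust and tuning-free sparse linear regression via square-root Slope. arXiv:2210.16808.
16. A. Pensia, V. Jog and P.-L. Loh. Robust regression with covariate filtering: heavy tails and adversarial contamination. arXiv:2009.12976.
17. T. Sasai and H. Fujisawa. Sparse linear regression when noises and covariates are heavy-tailed and contaminated by outliers. arXiv:2408.01336.
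18. M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* 81 (1995).
19. J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
20. M. Wainwright. *High-Dimensional Statistics.* Cambridge University Press, 2019.
21. L. Wang, B. Peng, J. Bradic, R. Li and Y. Wu. A tuning-free robust and efficient approach to high-dimensional regression. *J. Amer. Statist. Assoc.* 115 (2020).
22. K. Zhou, X. Zhang, W. Zhang and D. Wang. Two-stage robust sparse gradient methods for regression under heavy-tailed designs. arXiv:2601.05669.
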